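\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{int}

\title{H\"older Structures on the Gromov Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The visual metrics on the boundary of a hyperbolic group are all bih\"older equivalent. Cornulier asked whether two hyperbolic groups can have boundaries which are homeomorphic but not bih\"older homeomorphic. We show that they can. For every $n$ we construct $n$ finitely generated hyperbolic groups whose boundaries are homeomorphic, while no two of these boundaries are bih\"older homeomorphic. The invariant which separates them is the growth of a space of cosets, recovered from the boundary by means of coarse centers of triangles.
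\end{abstract}

\maketitle

\section{Introduction}

The boundary $\partial G$ of a hyperbolic group $G$ carries three structures of decreasing strength: a quasisymmetric structure, a H\"older structure and a topology. All three are quasi-isometry invariants. Paulin \cite{Pau96} proved that the first one determines $G$ up to quasi-isometry. His method is to regard the points of $G$ as coarse centers of ideal triangles. It was carried over to Morse boundaries by Charney, Cordes and Murray \cite{CCM19}. Liu found that H\"older bounds are already enough to run it, provided that they hold as seen from every triangle. For groups, this part of Liu's theorem reads as follows.

\begin{thm}[\cite{Liu20}]\label{liu}
A homeomorphism $f$ between the boundaries of two non-elementary hyperbolic groups comes from a quasi-isometry exactly when $f$ and $f^{-1}$ are bih\"older, with uniform constants, for the visual metrics based at the coarse centers of an arbitrary ideal triangle and of its image.
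\end{thm}

If one looks from a single triangle, one obtains the ordinary H\"older structure. Cornulier \cite[Theorem 1.7]{Cor19} showed that it is preserved by sublinear bilipschitz equivalences, and asked whether it contains more information than the topology.

\begin{que}[{\cite[Question 1.12]{Cor19}}]\label{question}
Are there two hyperbolic groups whose boundaries are homeomorphic, but not bih\"older homeomorphic?
\end{que}

The question allows locally compact groups. As Cornulier points out, negatively curved manifolds give no example, since their boundaries are bih\"older to round spheres. Conformal dimension does not help either: it takes different values on the boundaries of $\mathbb H^4_{\mathbb R}$ and $\mathbb H^2_{\mathbb C}$. Pallier \cite{Pal20a, Pal20b} answered the neighboring question of whether the H\"older structure determines the sublinear bilipschitz class, but his invariants are not H\"older invariants. To our knowledge Question \ref{question} has remained open. We answer it with discrete groups.

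For a map $f$ between metric spaces, let $\omega_f(s)$ be the supremum of the distances between $f(x)$ and $f(y)$ over all $x,y$ at distance at most $s$.

\begin{thm}[\bf Main theorem]\label{main}
For every $n\ge2$ there are finitely generated hyperbolic groups $G_1,\dots,G_n$ with the following properties.
\begin{enumerate}
\item The boundaries $\partial G_1,\dots,\partial G_n$ are homeomorphic.
\item Let $d<d'$, and let $f:\partial G_d\to\partial G_{d'}$ be any homeomorphism. For any visual metrics there is a constant $C$ such that
$$\omega_f(s)\ge \exp\bigl(-C(\log 1/s)^{d/d'}\bigr)$$
for all small $s$. In particular $f$ is not H\"older continuous.
\end{enumerate}
\end{thm}

The proof of (2), like that of Theorem \ref{liu}, relates metric bounds on the boundary to the coarse centers of triangles. With bounds from one basepoint, only the distance from a center to that basepoint is controlled. We build groups for which this is enough. Each $G_d$ contains a fixed quasiconvex subgroup $R$, whose limit set can be recognized topologically. The components of $\partial G_d\setminus\partial R$ correspond to the cosets of a subgroup $N_d<R$ which is not quasiconvex. Infinitely many components have the same frontier, and about $t^d$ of these reach distance $e^{-t}$ from $\partial R$.

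To prove (1) we show that the topology forgets $d$. The components are assembled from Menger curves, and we arrange that they approach their frontier in a locally connected way. The extension theorem of Mayer, Oversteegen and Tymchatyn \cite{MOT86} then allows us to match them.

Several ingredients are borrowed. The subgroups $N_d$ come from the Morse theory of Bestvina and Brady \cite{BB97}, with a choice of signs as in Jankiewicz, Norin and Wise \cite{JNW21}. The groups $G_d$ are amalgams along a parabolic subgroup, of the kind studied by Dahmani \cite{Dah03}. Boundary homeomorphisms were built piece by piece along a tree by Martin and \'Swi\k{a}tkowski \cite{MS15} for finite edge groups, and by Cashen and Martin \cite{CM17} for two-ended ones. In those settings the pieces form a null family. Here they do not, and this is the source of the examples.

Section 2 collects the facts we need about boundaries, Coxeter groups and the Menger curve. In Section 3 we define the groups and describe their boundaries. Part (2) of the main theorem is proved in Section 4, and part (1) in Section 5.

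\section{Preliminaries}

A family of subsets of a compact metrizable space is {\it null} if for every $\eta>0$ only finitely many of its members have diameter more than $\eta$. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

\subsection{Visual metrics and coarse centers}
We refer to \cite[Chapter III.H]{BH99}. Let $X$ be a Cayley graph of a hyperbolic group $G$, and let $|g|$ denote word length. A {\it visual metric} on $\partial G$ is a metric $\varrho$ with $\varrho(x,y)\asymp e^{-\epsilon(x\cdot y)_1}$ for some $\epsilon>0$. Every element of $G$ acts on $(\partial G,\varrho)$ by a bilipschitz map.

A point $g$ is a {\it coarse center} of $x,y,z\in X\cup\partial G$ if the products $(x\cdot y)_g$, $(y\cdot z)_g$, $(x\cdot z)_g$ are bounded by a given constant. If $g$ is a coarse center of $1,x,y$, then $(x\cdot y)_1$ and $|g|$ differ by a bounded amount.

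We use three more standard facts. A family of uniformly quasiconvex subsets of $X$, only finitely many of which meet any ball, is null in $X\cup\partial G$. If $R<G$, if $r_k\in R$ tends to $\xi\in\partial G$, and if $K\subset\partial G$ is compact and misses the limit set of $R$, then $r_kK\to\xi$. An infinite quasiconvex subgroup has finite index in the stabilizer of its limit set \cite{KS96}.

\subsection{Right-angled Coxeter groups}
We refer to \cite{Dav08}. For a locally finite simple graph $\Gamma$, the group $W_\Gamma$ is generated by the vertices of $\Gamma$. They have order two, and adjacent vertices commute. We write $\st(v)$ for the set consisting of $v$ and its neighbors.

Suppose that $\Gamma$ has girth at least $5$. Then a vertex other than $v$ has at most one neighbor in $\st(v)$. The Davis complex $\Sigma_\Gamma$ is a Gromov hyperbolic CAT(0) square complex with vertex set $W_\Gamma$, and every vertex link is $\Gamma$. Its walls are convex trees, and each of them bounds two convex half-spaces. Two distinct walls are crossed by at most one common wall, so they have no common point at infinity.

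\subsection{The Menger curve}
A closed subset $F$ of a locally connected space is {\it non-locally-separating} if $U\setminus F$ is nonempty and connected for every nonempty connected open set $U$. It is enough to check that $F$ is nowhere dense, and that each point of $F$ has a basis of open neighborhoods $U$ with $U\setminus F$ connected.

\begin{thm}[\cite{And58}]\label{anderson}
A one-dimensional locally connected metrizable continuum is a Menger curve if and only if it has no local cut point and no nonempty planar open subset.
\end{thm}

\begin{thm}[\cite{MOT86}]\label{mot}
Every homeomorphism between closed non-locally-separating subsets of two Menger curves extends to a homeomorphism of the curves.
\end{thm}

\begin{defn}
A {\it brick decomposition} of a metrizable space is a locally finite cover by Menger curves, called {\it bricks}, with two properties. No point lies in three bricks. If two bricks meet, their intersection is a Cantor set which is non-locally-separating in both. The {\it nerve} is the locally finite graph which records the pairs of bricks that meet.
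\end{defn}

\begin{lem}\label{bricks}
\begin{enumerate}
\item Every countable locally finite simple graph is the nerve of a brick decomposition.
\item Every isomorphism of nerves is induced by a homeomorphism which takes bricks to bricks.
\item Partition the vertices of a nerve into finite connected sets, and replace the bricks in each set by their union. The result is a brick decomposition.
\end{enumerate}
\end{lem}

\begin{proof}
The Menger curve contains a non-locally-separating Cantor set; examples appear in Pro\-po\-si\-tion \ref{sheet}. Splitting it, we obtain any finite number of disjoint ones. Gluing along them gives (1). For (2), choose homeomorphisms between corresponding intersections and extend over each brick by Theorem \ref{mot}. For (3), a connected finite union of bricks is a Menger curve by Theorem \ref{anderson}. The gluing creates no local cut point because a Cantor set has no isolated point. The remaining intersections are disjoint from the sets glued, so they are still non-locally-separating.
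\end{proof}

\section{The groups and their boundaries}

\subsection{Kernels which are locally connected at infinity}
For a prime $q$, let $J_q$ be the incidence graph of the {\it points} $(x,y)\in\bbF_q^2$ and the {\it lines} $(m,c)\in\bbF_q^2$, where incidence means $y=mx+c$. It is $q$-regular and has no cycle of length less than $6$. A {\it column} is the set of points with a given first coordinate.

Fix $n\ge2$ and a prime $q\ge 6n$. Put $L=J_q$. Let $\chi_0:W_L\to\{\pm1\}$ be the homomorphism which sends the points to $-1$ and the lines to $1$, and let $\chi_1$ do the opposite. Set
$$H=\ker\chi_0\cap\ker\chi_1,\qquad \Lambda=\partial H=\partial W_L.$$
For $1\le d\le n$, choose a function $\lambda:\bbF_q\to\{\pm e_1,\dots,\pm e_d\}\subset\bbZ^d$ which takes every value at least three times. Evaluate $\lambda$ on a vertex of $L$ through its first coordinate. Define $h:W_L\to\bbZ^d$ by $h(1)=0$ and
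$$h(gv)=h(g)+\chi_i(g)\lambda(v),$$
where $i=0$ if $v$ is a point and $i=1$ if $v$ is a line. This is consistent with the relations of $W_L$, and $h$ increases by the same amount along opposite sides of a square of $\Sigma_L$. For $a\in H$ we have $h(ag)=h(a)+h(g)$. So $h|_H$ is a homomorphism, and we let $N_d$ be its kernel. If $v,v'$ are points with $\lambda(v)=e_j=-\lambda(v')$, then $h(vv')=2e_j$. Hence
$$H/N_d\cong\bbZ^d.$$

\begin{lem}\label{kernel}
There is a constant $C$ with the following property. Let $O$ be a half-space of $\Sigma_L$, or all of $\Sigma_L$. If $a,b\in H\cap O$ and $aN_d=bN_d$, then $a$ and $b$ are joined by a sequence in $aN_d$ which has steps of length at most $C$ and lies within $C$ of $O$.
\end{lem}

\begin{proof}
Translating by $a^{-1}$, we may assume that $h(a)=h(b)=0$. For a vertex $g$ and $e\in\{\pm e_1,\dots,\pm e_d\}$, let $L_{g,e}$ be the subgraph of $L$ spanned by those $v$ with $h(gv)=h(g)+e$. It consists of the points with first coordinate in a set $I$ and the lines with slope in a set $I'$, where $|I|,|I'|\ge3$. Thus every vertex of $L$ has at least three neighbors in $L_{g,e}$.

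A subgraph of this form is connected as soon as $|I|,|I'|\ge2$. Indeed, going from $(x,y)$ to the column $x'$ with slope $m$ and back with slope $m'$ adds $(m-m')(x'-x)$ to $y$, and this generates $\bbF_q$. It follows that $L_{g,e}$ remains connected when any one vertex is removed. Note that the link of a vertex in $O$ is $L$ with at most one vertex removed.

Join $a$ to $b$ by an edge path in $O$, and fix $j$. Suppose that the maximum $M$ of the coordinate $h_j$ on the path is positive. Every edge of the path at level $M$ lies in a square of $O$ whose opposite edge is its translate in the direction $-e_j$. Replace it by that edge. At each vertex $g$ of level $M$ we now have to join two vertices $gu,gu'\in O$, where $u,u'\in L_{g,-e_j}$. Take a path $u=u_0,\dots,u_k=u'$ in $L_{g,-e_j}$ which lies in the link of $g$ in $O$, and use
$$gu_0,\ gu_0u_1,\ gu_1,\ \dots,\ gu_k.$$
The new vertices have level $M-1$ or $M-2$, and the other coordinates of $h$ take no new values. Repeating this gives $h_j\le0$ on the path. In the same way we raise the minimum as long as it is less than $-2$.

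After doing this for every $j$, we have a path in $O$ on which $h\in[-2,0]^d$. The set $h^{-1}([-2,0]^d)$ consists of finitely many left $N_d$-orbits, so it lies within bounded distance of $N_d$. The lemma follows.
\end{proof}

In particular $N_d$ is finitely generated. It is infinite, normal and of infinite index in $H$. Therefore its limit set is $\Lambda$, the group $H$ is one-ended, and $\Lambda$ is connected.

\subsection{The groups $G_d$}
We first enlarge $H$, so that it can be detected by dimension.

\begin{lem}\label{R}
The group $H$ is a quasiconvex subgroup of a hyperbolic group $R$ such that $\partial R$ is connected and is not separated by any closed zero-dimensional subset.
\end{lem}

\begin{proof}
A ribbon structure on $L$ embeds it in a closed orientable surface. Each face is attached along a closed walk $c_1,\dots,c_m$ without backtracking, so $c_i\ne c_j$ if $0<|i-j|<6$ cyclically. Inside the face place a cycle with vertices $\dots,b_{i-1},a_i,a_i',b_i,\dots$, and join $c_i$ to $b_{i-1},a_i,a_i',b_i$. Inside this cycle place a second one of the same length, join the two by an antiprism, and cone off the second.

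This triangulation is flag, contains $L$ as a full subcomplex, and has no induced square. To see the last point, note that two neighbors in $L$ of a new vertex are adjacent. Also, the neighbors in $L$ of two adjacent new vertices lie in one pair $\{c_i,c_{i+1}\}$, and if both vertices have such neighbors then they have a common one. So an induced square has at most one vertex in $L$. It then lies in one face and involves only one corner of it, where it is excluded by inspection. (Compare \cite{PS09}.)

Let $R$ be the right-angled Coxeter group on the $1$-skeleton. It is hyperbolic, and $W_L$ is a convex subgroup \cite{Dav08}. Since its nerve is a closed orientable surface, $\partial R$ is a continuum of dimension two \cite{BM91, Dav08} which is homogeneous \cite{Fis03}. By a theorem of Krupski \cite{Kru90}, a homogeneous continuum of dimension $k$ is not separated by a subset of dimension at most $k-2$.
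\end{proof}

Fix $d$ and write $N=N_d$. Let $a_1,\dots,a_k$ be the nontrivial elements of $N$ of length at most the constant $C$ of Lemma \ref{kernel}. Choose a prime $\ell\ge\max\{2k,7\}$. We define a graph $\Gamma$ by taking a copy $\{r\}\times J_\ell$ of $J_\ell$, called a {\it block}, for each $r\in R$. We then add {\it bridges} between points of different blocks:
$$\bigl(r,(2i-1,t)\bigr)\ \text{ is joined to }\ \bigl(ra_i,(2i,t)\bigr),\qquad r\in R,\ 1\le i\le k,\ t\in\bbF_\ell.$$
We call $r$ the {\it position} of the vertex $(r,x)$. The group $R$ acts on $\Gamma$ on the left, freely on the vertices and with finite quotient. The components of $\Gamma$ are the subgraphs $\Gamma_c$ of vertices with position in a coset $c\in R/N$. Each vertex lies on at most one bridge, and no two points of a block are adjacent. So $\Gamma$ has girth at least $6$.

\begin{lem}\label{graph}
\begin{enumerate}
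\item If $\{u_1,u_2\}\subset F\subset\st(u_1)\cup\st(u_2)$, then $\Gamma_c\setminus F$ is connected.
\item Suppose that $v_j$ and $w_j$ lie in a common component for each $j$, and that their positions tend to $\xi\in\partial R$. Then $v_j$ and $w_j$ can be joined by paths whose sets of positions tend to $\xi$.
\item Each $\Gamma_c$ is one-ended.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every vertex other than $u_1,u_2$ has a neighbor outside the two stars. So we may assume that $F=\st(u_1)\cup\st(u_2)$. A star meets a block in a star of that block, in one vertex, or not at all. In particular it contains at most one point of each column.

Take two surviving points $x,y$ of a block, and a column containing neither of them. Each of the $\ell$ points $z$ of this column gives a walk of length four from $x$ through $z$ to $y$. The set $F$ contains at most two of the points $z$, two lines through $x$ and two lines through $y$. So some walk survives. Every surviving line has a surviving point, so each block stays connected. Finally, $F$ meets at most four of the $\ell$ bridges associated with a given $r$ and $i$.

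(2) We may pass to subsequences. Let $r_j$ be the position of $v_j$. If the cosets $r_jH$ are distinct, they form a null family and any paths will do. Otherwise we may translate and assume that all positions lie in $H$. The half-spaces of $\Sigma_L$ provide a neighborhood basis at $\xi$, and Lemma \ref{kernel} gives the paths.

(3) Let $c=rN$ and remove a finite set from $\Gamma_c$. There remain finitely many infinite components. Their sets of positions have closed limit sets, which cover $r\Lambda$ and are disjoint by (2). Since $\Lambda$ is connected, there is only one.
\end{proof}

Put $W=W_\Gamma$ and $\Sigma=\Sigma_\Gamma$. Our group is
$$G=G_d=W\rtimes R.$$
It is generated by $R$ and the finitely many vertices of position $1$. Let $X$ be the resulting Cayley graph.

The group $G$ acts on $\Sigma$ with finitely many orbits of cells. The vertex stabilizers are the conjugates of $R$, and the edge stabilizers are finite. The $1$-skeleton of $\Sigma$ is hyperbolic. It is also fine, because $\Sigma$ has a linear isoperimetric inequality and each edge lies in finitely many squares. Hence $G$ is hyperbolic relative to $R$ \cite{Bow12}. Since $R$ is hyperbolic, so is $G$, and $R$ is quasiconvex in it \cite{Osi06}.

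The Bowditch boundary of $(G,R)$ is the compact metrizable space $\cB=W\sqcup\partial\Sigma$. Let $Z=\partial G$. There is an equivariant quotient map
$$\pi:Z\to\cB,$$
which collapses each set $p\,\partial R$ to the vertex $p\in W$ and whose other fibers are single points \cite{Tra13}. We regard $\partial\Sigma$ as a subset of both $Z$ and $\cB$.

\subsection{Half-spaces and sheets}
The map $wr\mapsto w$ extends to a map $X\to\Sigma$ which collapses the cosets of $R$ and is bijective on the remaining edges. So a wall of $\Sigma$ determines a set of edges of $X$, which separates $X$ into two sides. The stabilizer of the wall is cocompact on this set, and it is undistorted because its orbits in $\Sigma$ are. There are finitely many orbits of walls. Hence these sets of edges and their sides are uniformly quasiconvex in $X$.

From now on, a {\it half-space} is the limit set $D\subset Z$ of such a side. We write $D^*$ for the opposite half-space and $D^\circ=Z\setminus D^*$. The intersection $D\cap D^*$ is the boundary of the wall, a Cantor set in $\partial\Sigma$. These Cantor sets are disjoint for distinct walls. Each set $p\,\partial R$ lies in $D^\circ$ or in $(D^*)^\circ$, according to the side of $p$. Thus $D$ and $D^\circ$ descend to a closed and an open subset of $\cB$, denoted in the same way. For $p\in W$ and $v\in\Gamma$, let $D_v(p)$ be the half-space which contains $pv$ but not $p$.

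\begin{lem}\label{half}
Let $p\in W$.
\begin{enumerate}
\item The half-spaces not containing $p$ form a null family.
\item Every $x\in\partial\Sigma$ has a neighborhood basis of nested half-spaces, whose walls cross a given ray to $x$.
\item The sets $D_v(p)^\circ$ cover $Z\setminus p\,\partial R$. For $v\neq w$, the sets $D_v(p)$ and $D_w(p)$ meet if and only if $v$ and $w$ are adjacent.
\item If the position of $v_j$ tends to $\xi\in\partial R$, then $D_{v_j}(p)\to p\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Only finitely many walls meet a ball of $X$, which gives (1). A ray to $x$ crosses an infinite chain of disjoint walls, and $x$ lies in the boundary of at most one of them. This gives (2).

For (3), take a geodesic edge path from $p$ to $x\in\cB\setminus\{p\}$, with first label $v$. Then $x\in D_v(p)$. If $x$ is in the boundary of that wall, take instead the ray from $p$ to $x$ which runs along the wall. If its first label is $w$, then $x\in D_w(p)^\circ$. Next, if $v,w$ are adjacent then both half-spaces contain $pvw$. If they are not, the two sides are disjoint, and a common limit point would lie in the boundaries of both walls.

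For (4) we may take $p=1$. Then $D_{(r,x)}(1)=rD_{(1,x)}(1)$, and $D_{(1,x)}(1)$ is a compact set disjoint from $\partial R$.
\end{proof}

It follows that a vertex $p\in\cB$ has a neighborhood basis of complements of finite unions of the sets $D_v(p)$. So every point of $\cB$ has a basis of neighborhoods whose frontiers lie in the boundaries of finitely many walls.

The group $W$ is the free product of the groups $W_c=W_{\Gamma_c}$. A {\it sheet} is the subcomplex $S$ of $\Sigma$ spanned by a coset $pW_c$. Every vertex lies in one sheet for each $c$, and the sheets are joined at vertices in the pattern of the Bass--Serre tree. The closure of the vertex set of $S$ in $\cB$ is $B_S=pW_c\cup\partial S$. For $p=1$ we write $B_c$.

Let $\pr_S:\cB\to B_S$ be the retraction which collapses everything attached to $S$ at a vertex to that vertex. The preimage of a half-space of $S$ is the corresponding half-space of $\cB$, so $\pr_S$ is continuous. The maps $\pr_S$ separate the points of $\cB$. Hence they embed $\cB$ in $\prod_S B_S$.

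\subsection{Sheets are Menger curves}
In this subsection we fix $c$ and put $B=B_c$. All half-spaces are bounded by walls of this sheet and are intersected with $B$.

\begin{lem}\label{conn}
The space $B$ is connected and locally connected. If $D_1,D_2$ are half-spaces, then $D_1^\circ\cap D_2^\circ$ is connected or empty.
\end{lem}

\begin{proof}
Fix a vertex $p$. For a vertex $g$, let $T_g$ be the closure of the set of vertices $g'$ such that $g$ lies on a geodesic from $p$ to $g'$. Let $F_g\subset\Gamma_c$ be the set of labels of the edges at $g$ which lead closer to $p$. It has at most two elements. We have
$$T_g=\{g\}\cup\bigcup_{v\notin F_g}T_{gv}.$$
The set $T_g$ lies in the half-spaces $D_v(gv)$, $v\in F_g$, and these half-spaces determine $g$. So the sets $T_g$ form a null family.

Suppose that a continuous function $T_{g_0}\to\{0,1\}$ is not constant. By nullity there is a vertex $g\in T_{g_0}$, farthest from $p$, such that the function is not constant on $T_g$. It is constant on each $T_{gv}$ with $v\notin F_g$. Two such sets meet when their labels are adjacent, and $\Gamma_c\setminus F_g$ is connected by Lemma \ref{graph}(1). Also $g$ is a limit of the vertices $gv$. So the function is constant on $T_g$, a contradiction. Thus $B=T_p$ and all half-spaces $D_v(p)=T_{pv}$ are connected.

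The half-spaces give small connected neighborhoods of points of $\partial\Sigma$. At a vertex $p$ we use $\{p\}\cup\bigcup_{v\notin F}D_v(p)$, where $F$ is finite and $\Gamma_c\setminus F$ is connected. Arbitrarily large such $F$ exist by Lemma \ref{graph}(3). Hence $B$ is locally connected.

Now let $\Omega=D_1^\circ\cap D_2^\circ$. Its components are open. Its vertices are dense in it and span a convex subcomplex. So it suffices to show that adjacent vertices $p,pv\in\Omega$ lie in one component.

Let $u_i(p)$ be the first label of a shortest path from $p$ to a vertex of $D_i^*$. By convexity $D_i^*\subset D_{u_i(p)}(p)$. Hence $D_w(p)\subset D_i^\circ$ whenever $w\notin\st(u_i(p))$. By Lemma \ref{graph}(1), the sets $D_w(p)$ with $w\notin\st(u_1(p))\cup\st(u_2(p))$ have connected union, and this union accumulates at $p$. Any $w$ with $D_w(p)\subset\Omega$ has a neighbor outside the two stars. So every half-space $D_w(p)\subset\Omega$ lies in the component of $p$. The same holds at $pv$.

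For each $i$, at least one of $u_i(p)$ and $u_i(pv)$ differs from $v$. Call it $u_i$, and choose a neighbor $w$ of $v$ outside $\st(u_1)\cup\st(u_2)$. Then $D_w(p)=D_w(pv)$ lies in $\Omega$, and hence in the components of both $p$ and $pv$.
\end{proof}

\begin{prop}\label{sheet}
The space $B$ is a Menger curve. The space $B\setminus\{1\}$ has a brick decomposition with connected one-ended nerve, in which each $D_v(1)$ is a finite union of bricks and each brick lies in some $D_v(1)$.
\end{prop}

\begin{proof}
The space $B$ is one-dimensional, since it has a basis with zero-dimensional frontiers. Let $x\in B\cap\partial\Sigma$, and let $D_1\supset D_2\supset\cdots$ be a neighborhood basis of half-spaces at $x$. Then $D_i^\circ\setminus\{x\}$ is the increasing union of the sets $D_i^\circ\cap(D_j^*)^\circ$, so it is connected. At a vertex $p$, the punctured neighborhoods $\bigcup_{v\notin F}D_v(p)^\circ$ are connected when $\Gamma_c\setminus F$ is. So there are no local cut points.

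Every nonempty open set contains a vertex $p$, and hence contains $D_v(p)$ for all $v$ in some block. In this block take the five points $(x,x^2)$, $0\le x\le4$, and the ten lines joining them. They span an induced copy of the barycentric subdivision of $K_5$. The corresponding sets $D_v(p)^\circ$ are path connected, and they meet according to this graph. We get a continuous map of $K_5$ into the open set under which disjoint edges have disjoint images. By the van Kampen--Flores theorem \cite[Theorem 5.1.1]{Mat03}, the open set is not planar. Thus $B$ is a Menger curve.

Write $D_v=D_v(1)$. The compact sets
$$D_v\cap\bigcap_{w\text{ adjacent to }v}D_w^*\quad(v\in\Gamma_c),\qquad D_v\cap D_w\quad(vw\text{ an edge of }\Gamma_c)$$
form a locally finite cover of $B\setminus\{1\}$. Recall that distinct walls have disjoint boundaries and that $\Gamma$ has no triangles. So the only intersections are between the set of an edge $vw$ and the set of an endpoint $v$. This intersection is a clopen subset of the boundary of the wall of $D_w$. No point lies in three of the sets.

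Near each of its points, one of these sets agrees either with $B$ or with a single half-space $D$. If $x\in D\cap D^*$, then $x$ has a basis of neighborhoods $D\cap D_i^\circ$ in $D$. Removing the boundary of the wall leaves $D^\circ\cap D_i^\circ$, which is dense, and is connected by Lemma \ref{conn}. Hence each set of the cover is locally connected, has no local cut points, and has non-locally-separating frontier. Its finitely many components are Menger curves, and we take them as bricks. The nerve is connected and one-ended because $1$ is not a local cut point of $B$.
\end{proof}

\section{From H\"older maps to cosets}

For $c\in R/N$ put
$$U_c=\bigcup_{v\in\Gamma_c}D_v(1)=\bigcup_{v\in\Gamma_c}D_v(1)^\circ\subset Z,\qquad |c|=\min\{|r|: r\in c\}.$$
We first show that these sets are visible in the topology of $Z$.

\begin{lem}\label{visible}
\begin{enumerate}
\item Two points of $Z$ lie in the same fiber of $\pi$ if and only if no closed zero-dimensional set separates them.
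\item The sets $U_c$ are the components of $Z\setminus\partial R$. The frontier of $U_{rN}$ is $r\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Points in different fibers are separated by the boundaries of finitely many walls. Points in the same fiber cannot be separated in this way, by Lemma \ref{R}. This proves (1).

By Lemma \ref{half}, the sets $U_c$ are open and partition $Z\setminus\partial R$. The set $U_c$ is the preimage of the connected set $B_c\setminus\{1\}$ under the closed map $Z\to\cB\to B_c$. The fibers of $\pi$ are connected. So are those of the retraction, since each is a point or the closure of a connected union of sheets. Hence $U_c$ is connected. By Lemma \ref{half}(4), its frontier is the limit set of $c$.
\end{proof}

Fix a visual metric $\varrho$ with parameter $\epsilon$. Define the {\it thickness} of $U_c$ by
$$\tau(U_c)=\sup_{z\in U_c}\varrho(z,\partial R).$$

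\begin{lem}\label{center}
We have $\tau(U_c)\asymp e^{-\epsilon|c|}$. For large $t$, the number of components of $Z\setminus\partial R$ with frontier $\Lambda$ and thickness at least $e^{-t}$ is $\asymp t^d$.
\end{lem}

\begin{proof}
Let $K$ be the union of the sets $D_v(1)$ over the vertices $v$ of position $1$. It is compact and disjoint from $R\cup\partial R$, and $U_c=\bigcup_{r\in c}rK$. Hence there is a constant $C$ such that
\begin{equation}\label{gp}
(z\cdot y)_r\le C\qquad\text{for all }r\in R,\ z\in rK,\ y\in R\cup\partial R.
\end{equation}
Let $z\in rK$. By \eqref{gp}, we have $(z\cdot\xi)_1\le|r|+C$ for all $\xi\in\partial R$, after enlarging $C$.

Now fix distinct $\xi_1,\xi_2\in\partial R$. The product $(r\xi_1\cdot r\xi_2)_r$ does not depend on $r$. So $(1\cdot\xi)_r$ is uniformly bounded for some $\xi\in\{r\xi_1,r\xi_2\}$. Together with \eqref{gp}, this says that $r$ is a coarse center of $1,z,\xi$. Thus $(z\cdot\xi)_1$ differs from $|r|$ by a bounded amount. We conclude that $\varrho(z,\partial R)\asymp e^{-\epsilon|r|}$, which gives the first claim.

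The components with frontier $\Lambda$ correspond to the cosets in $\widehat H/N$, where $\widehat H$ is the stabilizer of $\Lambda$ in $R$. The group $H$ has finite index in $\widehat H$ and is undistorted in $G$. So the number of these cosets with $|c|\le t$ is comparable to the growth function of $H/N\cong\bbZ^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $f:\partial G_d\to\partial G_{d'}$ be a homeomorphism. Composing $f$ with an element of $G_{d'}$ changes $\omega_f$ by a bounded factor. By Lemma \ref{visible}(1) we may therefore assume that $f(\partial R)=\partial R$. By Lemma \ref{visible}(2), we may compose further with an element of $R$ and assume that $f(\Lambda)=\Lambda$. Then $f$ gives a bijection between the components with frontier $\Lambda$ on the two sides, and
$$\tau(f(U))\le\omega_f(\tau(U))$$
for each of them.

Let $s$ be small and put $t=C_0(\log1/s)^{d/d'}$. By Lemma \ref{center}, the number of these components in the source with thickness more than $s$ is at most a constant times $(\log 1/s)^d$. If the constant $C_0$ is large enough, the target has more components than this with thickness at least $e^{-t}$. So some component $U$ satisfies $\tau(U)\le s$ and $\tau(f(U))\ge e^{-t}$. Hence $\omega_f(s)\ge e^{-t}$.
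\end{proof}

\section{From sheets to the whole boundary}

In this section we fix $d$ and $d'$, and construct a homeomorphism $Z\to Z'$. Primes mark the objects associated with $G_{d'}$. The groups $H$ and $R$ are common to both sides.

\subsection{Matching the sheets at one vertex}
Fix a metric on the compact space $R\cup\partial R$. An {\it $R$-graph} is a locally finite graph with a finite-to-one {\it position} map from its vertices to $R$, such that the edges form a null family. Here and below, sets of vertices are measured by their positions.

Suppose that the nerve of a brick decomposition of a space $M$ is an $R$-graph. Then $M\cup\partial R$ has a natural compact metrizable topology. In it $M$ is open, and a sequence in $M$ tends to $\xi\in\partial R$ when the positions of the bricks containing its terms do.

Apply this to the disjoint union of the spaces $B_c\setminus\{1\}$, with the bricks of Proposition \ref{sheet}. Give each brick the position of some $v$ such that $D_v(1)$ contains it. We obtain a compact space
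$$Y=\partial R\sqcup\bigsqcup_{c\in R/N}(B_c\setminus\{1\}).$$
Let $\kappa:Z\to Y$ be the identity on $\partial R$, and let it equal the composite $Z\to\cB\to B_c$ on $U_c$. It is continuous by Lemma \ref{half}, and $\kappa^{-1}(\xi)=\{\xi\}$ for $\xi\in\partial R$. Therefore
\begin{equation}\label{kappa}
z_j\to p\xi\ \text{ in } Z\quad\Longleftrightarrow\quad\kappa(p^{-1}z_j)\to\xi\ \text{ in }Y,\qquad p\in W,\ \xi\in\partial R.
\end{equation}

Both $H/N$ and $H/N'$ are countably infinite. So there is a bijection $\sigma:R/N\to R/N'$ such that $c$ and $\sigma c$ always lie in the same coset of $H$. The next proposition is the place where $d$ is forgotten. Its proof is given in Section \ref{last}.

\begin{prop}\label{key}
There is a homeomorphism $\varphi:Y\to Y'$ which is the identity on $\partial R$ and takes $B_c\setminus\{1\}$ onto $B'_{\sigma c}\setminus\{1\}$ for every $c$.
\end{prop}

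Passing to one-point compactifications, we get homeomorphisms $\varphi_c:B_c\to B'_{\sigma c}$ with $\varphi_c(1)=1$. We need maps which behave like $\varphi_c$ at all vertices at once.

\begin{lem}\label{patch}
Let $\psi:B_c\to B'_{\sigma c}$ be a homeomorphism, let $p\in W_c$, and let $U$ be a neighborhood of $p$. For every $p'\in W'_{\sigma c}$ close enough to $\psi(p)$, there is a homeomorphism $B_c\to B'_{\sigma c}$ which equals $\psi$ outside $U$ and equals $p'\varphi_cp^{-1}$ near $p$.
\end{lem}

\begin{proof}
Translate the brick decomposition of Proposition \ref{sheet} to $B_c\setminus\{p\}$. Its nerve is one-ended. So there is a finite union of bricks $E\supset B_c\setminus U$ such that the other bricks span a connected subgraph. Choose a connected finite union $K$ of these other bricks which contains the frontier $\partial E$.

Put $g=\psi^{-1}p'\varphi_cp^{-1}$. If $p'$ is close to $\psi(p)$, then $g(p)\notin E\cup K$. Hence there is a connected finite union of bricks $E_1$ such that $E\cup K$ lies in the interiors of both $E_1$ and $g(E_1)$. Let
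$$A_1=E_1\setminus\Int E,\qquad A_2=g(E_1)\setminus\Int E.$$
These sets are connected. Indeed, a clopen subset of $A_i$ which misses $K$ also misses $E$, so it is clopen in $E_1$ or in $g(E_1)$.

Near a point of $\partial E$, each $A_i$ agrees with a brick. Elsewhere it agrees locally with the Menger curve $E_1$ or $g(E_1)$. So $A_1$ and $A_2$ are Menger curves, in which $\partial E\cup\partial E_1$ and $\partial E\cup g(\partial E_1)$ are non-locally-separating. By Theorem \ref{mot}, there is a homeomorphism $A_1\to A_2$ which is the identity on $\partial E$ and equals $g$ on $\partial E_1$. Extend it by the identity on $E$ and by $g$ outside $E_1$. This gives a homeomorphism $\theta$ of $B_c$, and $\psi\theta$ is the required map.
\end{proof}

Let $Y_c$ be the closure of $B_c\setminus\{1\}$ in $Y$, and fix a metric on $Y'$.

\begin{prop}\label{allvertices}
For every $c$ and every $\eta>0$, there is a homeomorphism $f_c:B_c\to B'_{\sigma c}$ with $f_c(1)=1$ and $f_c(W_c)=W'_{\sigma c}$ such that the following hold.
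\begin{enumerate}
\item For each $p\in W_c$, the restriction of $f_c(p)^{-1}f_c\,p$ to $B_c\setminus\{1\}$ extends to a continuous map $Y_c\to Y'$ which is the identity on $Y_c\cap\partial R$.
\item On $B_c\setminus\{1\}$, the map $f_c$ is within $\eta$ of $\varphi$ in the metric of $Y'$.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate $W_c$ and $W'_{\sigma c}$. We construct homeomorphisms $\psi_m$ and vertices $p_m,p_m'$ such that $\psi_m=p_j'\varphi_cp_j^{-1}$ near $p_j$ for all $j\le m$. Start with $\psi_0=\varphi_c$ and $p_0=p_0'=1$.

For odd $m$, let $p_m$ be the first unused vertex of $W_c$. Apply Lemma \ref{patch} to $\psi_{m-1}$ and a small neighborhood of $p_m$, using the density of the vertices to choose $p_m'$. For even $m$, let $p_m'$ be the first unused vertex of $W'_{\sigma c}$, and apply the lemma to $\psi_{m-1}^{-1}$.

In both cases $\psi_m=\theta_m\psi_{m-1}$, where $\theta_m$ is supported in a neighborhood $V_m$ of a point different from $p_0',\dots,p_{m-1}'$. We can make $V_m$ as small as we please. We require that its closure miss these vertices, and that $(p_j')^{-1}V_m$ have diameter less than $2^{-m}\eta$ in $Y'$ for all $j<m$. By the inductive convergence criterion \cite[Section 1.6]{vM01}, we can also require that the maps $\psi_m$ converge to a homeomorphism $f_c$.

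We have $f_c(p_j)=p_j'$, so $f_c(W_c)=W'_{\sigma c}$. For $m\ge j$, the map $(p_j')^{-1}\psi_mp_j$ equals $\varphi_c$ near $1$. So it extends continuously to $Y_c$ by the identity. These extensions converge uniformly, which gives (1). Taking $j=0$ gives (2).
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Choose numbers $\eta_c>0$ which tend to $0$ along the countable set $R/N$. Let $f_c$ be given by Proposition \ref{allvertices} with $\eta=\eta_c$. Using normal forms in the free products, define a bijection $W\to W'$ by
$$f(w_1\cdots w_m)=f_{c_1}(w_1)\cdots f_{c_m}(w_m),\qquad w_i\in W_{c_i}\setminus\{1\},\ c_i\ne c_{i+1}.$$
It takes sheets to sheets and induces an isomorphism of the Bass--Serre trees. If $S$ is the sheet of $wW_c$ and the last syllable of $w$ is not in $W_c$, extend $f$ to $B_S$ as $f(w)f_cw^{-1}$. The remaining points of $\cB$ are the ends of the tree, and we map them by the tree isomorphism.

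This gives a bijection $f:\cB\to\cB'$ with $\pr_{f(S)}\circ f=f|_{B_S}\circ\pr_S$ for every sheet $S$. The right-hand sides are continuous, and the retractions embed $\cB'$ in a product. So $f$ is continuous.

Lift it to a bijection $F:Z\to Z'$ by setting $F=f$ on $\partial\Sigma$ and
$$F(w\xi)=f(w)\xi,\qquad w\in W,\ \xi\in\partial R.$$
The map $\pi'$ is closed, and its fibers over $\partial\Sigma'$ are single points. Hence $F$ is continuous at the points of $\partial\Sigma$.

Now fix $w=w_1\cdots w_m$. Define $\Phi:Y\to Y'$ to be the identity on $\partial R$. On $B_c\setminus\{1\}$, let it be $f_c$ if $c\ne c_m$, and $f_c(w_m)^{-1}f_c\,w_m$ if $c=c_m$. (If $w=1$, only the first case occurs.) By construction,
$$\kappa'\bigl(f(w)^{-1}F(z)\bigr)=\Phi\bigl(\kappa(w^{-1}z)\bigr)\qquad\text{for all }z\in Z.$$
The map $\Phi$ is continuous at every $\xi\in\partial R$. For a sequence inside one $Y_c$, this is Proposition \ref{allvertices}(1). For a sequence lying in distinct sets $B_c\setminus\{1\}$, it follows from Proposition \ref{allvertices}(2), since $\eta_c\to0$ and $\varphi$ is continuous. By \eqref{kappa}, the map $F$ is continuous at $w\xi$.

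Thus $F$ is a continuous bijection between compact Hausdorff spaces, so it is a homeomorphism.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{last}

\begin{proof}
By Lemma \ref{bricks}(1), every $R$-graph is the nerve of a brick decomposition of a space $M$. By Lemma \ref{bricks}(2), the compactification $M\cup\partial R$ depends only on the $R$-graph. Write $\cN_1\sim\cN_2$ if the compactifications of two $R$-graphs are homeomorphic by a map which is the identity on $\partial R$. We use two moves which preserve this relation and respect components. Loops and repeated edges are always discarded.

{\bf Move one.} Partition the vertices into a null family of finite connected sets. Contract each set to a vertex, with the position of one of its members. By Lemma \ref{bricks}(3), this leaves $M$ unchanged. By nullity, it leaves the compactification unchanged.

{\bf Move two.} Add to an $R$-graph $\cN$ a set of edges $e$, keeping it locally finite. Assume that the endpoints of each $e$ are joined in $\cN$ by a path $\gamma_e$, and that these paths form a null family.

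To justify this move, we take the paths to be simple. Each vertex lies on finitely many of them, since its position is isolated in $R\cup\partial R$. Form $\cN_1$ from $\cN$ by adding a disjoint copy $\gamma_e'$ of each $\gamma_e$, and joining every vertex of $\gamma_e'$ to its original. A copy has the position of its original. Form $\cN_2$ from $\cN_1$ by joining the two ends of each $\gamma_e'$.

Contracting every vertex together with its copies turns $\cN_1$ into $\cN$, and turns $\cN_2$ into $\cN$ with the new edges. Contracting the paths $\gamma_e'$ turns $\cN_1$ and $\cN_2$ into the same graph. All these contractions are instances of the first move. So the second move preserves $\sim$.

Now let $\cN$ and $\cN'$ be the nerves used to define $Y$ and $Y'$. Their components are indexed by $R/N$ and $R/N'$. Each $D_v(1)$ is a connected union of bricks whose positions are uniformly close to that of $v$. So Lemma \ref{graph}(2) holds for $\cN$ and $\cN'$ as well. By compactness, it has the following consequence.

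\begin{itemize}
\item[$(*)$] Suppose we are given a null family of pairs of vertices, such that each pair lies in one component and each vertex is in finitely many pairs. Then the pairs can be joined by a null family of paths.
\end{itemize}

Next we pair the vertices of the two graphs. The distance from $r\in R$ to $r\Lambda$ tends to $0$ as $|r|\to\infty$. This follows from the convergence property, because $\Lambda$ has more than one point. If $r\in c$, then $\sigma c\subset rH$, so $\sigma c$ accumulates at every point of $r\Lambda$. We can therefore choose an injection $\alpha$ from the vertices of $\cN$ to those of $\cN'$, taking the component $c$ into the component $\sigma c$, such that the pairs $\{v,\alpha v\}$ form a null family. Choose $\alpha'$ in the opposite direction in the same way.

Let $\cN''$ be the $R$-graph obtained from $\cN\sqcup\cN'$ by adding the edges $\{v,\alpha v\}$ and $\{v',\alpha'v'\}$. We can reach it from $\cN$ in two steps. First attach every vertex $v'$ of $\cN'$ as a leaf at $\alpha'v'$. This is the inverse of the first move. The remaining edges of $\cN''$ form a null family, and the endpoints of each lie in one component. Applying $(*)$ to these endpoints, or to their images under $\alpha'$, we see that the remaining edges can be added by the second move.

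Hence $\cN\sim\cN''$, and by symmetry $\cN'\sim\cN''$. The resulting homeomorphism $Y\to Y'$ is the identity on $\partial R$ and matches the components according to $\sigma$.
\end{proof}

\end{document}
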